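\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Ainf}{\mathbf A_{\mathrm{inf}}}
\newcommand{\Zpcycl}{\Z_p^{\mathrm{cycl}}}
\newcommand{\m}{\underline}
\newcommand{\mpi}{\underline\pi}
\newcommand{\reg}{\mathsf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of slice B\"okstedt periodicity}
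\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a perfectoid ring $R$. Sulyma has shown that the regular slice covers of
$\THH(R;\Z_p)$ are suspensions of $\THH(R;\Z_p)$ by representation spheres, and
has expressed the slices in terms of Witt vectors. We give a short proof which
requires no preliminary calculation of $RO(\T)$-graded homotopy groups. The
slice covers are found by comparing $\THH$ with its Borel completion, and both
descriptions of the slices are then forced by the cell structure of a
$2$-sphere. The same argument determines the covers for the classical slice
filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a perfectoid ring and put $T=\THH(R;\Z_p)$. B\"okstedt periodicity,
as extended by Hesselholt and by Bhatt-Morrow-Scholze \cite{BMS2}, is the
statement that
\[ \pi_*T=R[\sigma],\qquad|\sigma|=2. \]
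Thus the Postnikov covers of $T$ are its even suspensions. The circle group $\T$
acts on $T$, and the Postnikov filtration has a genuine equivariant refinement,
the regular slice filtration \cite{HHR,UllmanThesis}. In response to a question
of Hill, Sulyma \cite{Sulyma} determined this filtration on $T$. The purpose of
this note is to give a simpler proof of his theorem.

The statement needs some notation. Let $\lambda^i$ be the character
$z\mapsto z^i$ of $\T$, and put
\[
  [n]_\lambda=\lambda^0\oplus\dotsb\oplus\lambda^{n-1},\qquad
  \{n\}_\lambda=\lambda^1\oplus\dotsb\oplus\lambda^n.
\]
Let $\m W$ be the Mackey functor $C_{p^k}\mapsto W_{k+1}(R)$, and let
$\tr_{C_n}\m W\subset\m W$ be generated by the values on subgroups of
$C_{p^{v_p(n)}}$. The ring $A=\Ainf(R)$ acts on $\m W$, and contains elements
$[pn]_A$ recalled in \S\ref{sec:arith}. When $R$ is a $\Zpcycl$-algebra,
$[pn]_A$ is a unit multiple of the $q$-integer $[pn]_{q^{1/p}}$. As in
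\cite{Sulyma}, slices are taken with respect to all the subgroups
$C_{p^k}\le\T$.

\begin{theorem}[{Sulyma \cite[Theorems 1.1 and 5.1]{Sulyma}}]
\label{thm:main}
For every perfectoid ring $R$ and every $n\ge0$, there are $\T$-equivariant
equivalences
\[ \reg_{2n-1}T\simeq\reg_{2n}T\simeq\Sigma^{[n]_\lambda}T. \]
In particular the odd slices vanish. The even slices are
\[
  \reg^{2n}_{2n}T\simeq\Sigma^{\{n\}_\lambda}\tr_{C_n}\m W
  \simeq\Sigma^{[n]_\lambda}\m W/[pn]_A.
\]
\end{theorem}

The maps in the tower are identified as well (Theorem \ref{thm:slices}).

The original proof begins with a calculation. From Angeltveit-Gerhardt's
$RO(\T)$-graded form of Tsalidis' theorem \cite[Theorem 5.1]{AG}, the groups
$\TR^n_*$, and the classes $a_\lambda$ and $u_\lambda$, it obtains the Mackey
functors $\mpi_{\lambda^n+*}T$ \cite[\S4]{Sulyma}. This gives a candidate tower.
Each layer is then checked to be slice connective and slice truncated, the latter
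by decomposing regular representations $p$-locally and bounding Bredon homology
\cite[\S5.1]{Sulyma}. Far more of the $RO(\T)$- and $RO(C_{p^k})$-graded homotopy
of $T$ has since been computed \cite{SulymaTF,SulymaNorms,Zhang}, but we know of
no other proof of Theorem \ref{thm:main}.

Our proof omits both the calculation and the checks on the layers. It rests on
three observations.
\begin{enumerate}
\item After desuspending by $[n]_\lambda$, a slice $(2n-1)$-connective spectrum
is $(-1)$-connective in the ordinary sense. So a single bound on Postnikov
degrees suffices to recognize the slice cover.

\item Upper bounds on Postnikov degrees survive homotopy fixed points and
desuspension by actual representations. Since $T$ agrees with its Borel
completion in degrees $\ge-1$, the required bound can be read off from the
underlying spectrum.

\item The two Mackey functors in Theorem \ref{thm:main} differ by the suspension
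$\Sigma^{2-\lambda^n}$. This alone forces the restrictions of one, and the
transfers of the other, to be bijective above $C_{p^{v_p(n)}}$, which determines
both.
\end{enumerate}

Several ingredients are borrowed. The representations $[n]_\lambda$, the shape of
the tower, and the proof that $\Sigma^{[n]_\lambda}T$ is slice $2n$-connective
are Sulyma's; he also singled out geometric fixed points and the Segal conjecture
as the essential inputs. The model for the answer is Ullman's calculation for
equivariant $K$-theory \cite{UllmanThesis}. Comparing slice categories by means
of representation spheres, as in (1), is a technique of Hill-Yarnall
\cite[\S3]{HY}. Lemma \ref{lem:borel} is a case of Tsalidis' theorem
\cite{Tsalidis} in integer degrees, and we include its standard proof.
Proposition \ref{prop:key} takes the place of \cite[Theorem 5.1]{AG} and of the
vanishing in degree $-1$ found in \cite[Lemma 4.11]{Sulyma}; neither is used
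here.

\subsection{Overview}
Part \ref{part:background} states the results we quote, all of which are also
background for \cite{Sulyma}. In Part \ref{part:results}, we prove the Postnikov
bound in \S\ref{sec:borel} and deduce Theorem \ref{thm:main} in
\S\ref{sec:slices}. In \S\ref{sec:questions} we apply the argument to two
questions from \cite[\S6]{Sulyma}. We do not revisit Sulyma's subsequent
calculations of the filtration on $\TF$ and of the slice spectral sequence.

\part{Background}
\label{part:background}

\section{Homotopical background}
\label{sec:htpy}

This section fixes conventions on equivariant spectra (\S\ref{sub:cyclonic}) and
recalls the criterion for slice connectivity (\S\ref{sub:slice}).

\subsection{Cyclonic spectra}
\label{sub:cyclonic}
A \emph{cyclonic spectrum} will mean a $\T$-spectrum which is genuine for the
subgroups $C_{p^k}$, $k\ge0$. The letters $C$, $G$, $H$ denote such subgroups. We
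write $X^{\Phi H}$ for geometric fixed points. The \emph{Borel completion} of $X$
is $X^h=F(E\T_+,X)$. Its $G$-fixed points are $X^{hG}$, and a map $Y\to X^h$ is
the same as a map $Y\to X$ of Borel $\T$-spectra.

We call $X$ \emph{$m$-connective} if $\mpi_iX=0$ for $i<m$, and
\emph{$m$-truncated} if $\mpi_iX=0$ for $i>m$. Without the word ``slice'', these
terms always refer to this Postnikov $t$-structure. Its heart is the category of
Mackey functors, which we identify with their Eilenberg-Mac Lane spectra. A
Mackey functor $\m M$ consists of groups $\m M(G)$ with restrictions and
transfers. Because $\T$ is connected, the Weyl actions are trivial, and so
\begin{equation}
\label{eq:mackey}
  \res^G_H\tr^G_H=|G:H|.
\end{equation}

If the underlying spectrum of $X$ is bounded below and $k\ge1$, isotropy
separation gives a pullback square \cite[Proposition II.4.6]{NS}
\begin{equation}
\label{eq:square}
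\vcenter{\xymatrix{
  X^{C_{p^k}} \ar[r] \ar[d] & (X^{\Phi C_p})^{C_{p^{k-1}}} \ar[d]\\
  X^{hC_{p^k}} \ar[r] & (X^{tC_p})^{hC_{p^{k-1}}}.
}}
\end{equation}
The right vertical map passes from fixed points to homotopy fixed points and then
applies $X^{\Phi C_p}\to X^{tC_p}$.

\subsection{The slice filtration}
\label{sub:slice}
A $G$-spectrum $X$ is \emph{slice $m$-connective}, written $X\ge m$, if it is
built by colimits and extensions from the cells $G_+\wedge_HS^{j\rho_H}$ with
$j|H|\ge m$, where $\rho_H$ is the real regular representation.

\begin{theorem}[{Hill-Yarnall \cite[Theorem 2.5]{HY}}]
\label{thm:HY}
We have $X\ge m$ if and only if $X^{\Phi H}$ is $\lceil m/|H|\rceil$-connective
for every $H\le G$.
\end{theorem}

A cyclonic spectrum is $\ge m$ if its restriction to each $G$ is. In either
setting, the \emph{slice cover} $\reg_mX\to X$ is the universal map to $X$ from a
spectrum $\ge m$, and the \emph{$m$-slice} $\reg^m_mX$ is the cofiber of
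$\reg_{m+1}X\to\reg_mX$.

Slice $0$-connectivity is ordinary connectivity \cite[\S2.2]{HY}. Hence $X$ is
$m$-connective if and only if all the $X^{\Phi H}$ are. As geometric fixed points
are monoidal, we get the following.

\begin{remark}
\label{rmk:spheres}
Let $\alpha$ be a virtual representation with $\dim\alpha^H\ge0$ for all $H$.
Then $\Sigma^\alpha$ preserves $m$-connective spectra, and therefore its right
adjoint $\Sigma^{-\alpha}$ preserves $m$-truncated spectra. This applies to every
actual representation, and also to $\alpha=2-\lambda^n$.
\end{remark}

\section{Arithmetic background}
\label{sec:arith}

We need one algebraic fact about the perfectoid ring $R$ (\S\ref{sub:witt}) and
two topological ones (\S\ref{sub:thh}).

\subsection{Witt vectors}
\label{sub:witt}
The restrictions and transfers of $\m W$ are the Frobenius $F$ and the
Verschiebung $V$. Let $\phi$ be the Frobenius of $A=\Ainf(R)$, let $\xi$ generate
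the kernel of $\theta\colon A\to R$, and put
\[ [p^r]_A=\xi\,\phi(\xi)\dotsm\phi^{r-1}(\xi),\qquad [n]_A=[p^{v_p(n)}]_A. \]
For $n=0$ we set $[0]_A=0$ and $\tr_{C_0}\m W=\m W$. By
\cite[Lemmas 3.2, 3.4, 3.9 and 3.12]{BMS1}, the maps $\tilde\theta_r\phi$ induce
isomorphisms
\begin{equation}
\label{eq:witt}
  A/[p^r]_A\cong W_r(R),
\end{equation}
under which $F$ is the quotient map. This is how $A$ acts on $\m W$.

If $R$ is a $\Zpcycl$-algebra, we may take $\xi=[p]_{q^{1/p}}$, where
$[n]_x=1+x+\dotsb+x^{n-1}$ and $q$ is the Teichm\"uller lift of
$(1,\zeta_p,\zeta_{p^2},\dotsc)$ \cite[Example 3.16]{BMS1}. For $n=p^v\ell$ with
$p\nmid\ell$, we then have $[pn]_{q^{1/p}}=[pn]_A\cdot[\ell]_{q^{p^v}}$. The last
factor is congruent to $\ell$ modulo $\xi$, so it is a unit of the
$(p,\xi)$-complete ring $A$.

\subsection{THH of perfectoid rings}
\label{sub:thh}
The cyclonic spectrum $T$ is connective, it has a cyclotomic structure
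$T\simeq T^{\Phi C_p}$, and
\[ \mpi_0T=\m W \]
by \cite[Theorem 3.3]{HM}. (These facts pass from $\THH(R)$ to its
$p$-completion: geometric fixed points commute with $p$-completion on connective
spectra, and $W_r(R)$ is an iterated extension of copies of the $p$-complete
group $R$.) The composite $T\simeq T^{\Phi C_p}\to T^{tC_p}$ is the cyclotomic
Frobenius $\varphi$.

\begin{theorem}[{\cite[Theorem 6.1 and Proposition 6.2]{BMS2}}]
\label{thm:BMS}
The underlying homotopy ring of $T$ is $R[\sigma]$ with $|\sigma|=2$, and
$\pi_*\varphi$ is isomorphic to the inclusion $R[\sigma]\to R[\sigma^{\pm1}]$.
\end{theorem}

\part{Results}
\label{part:results}

\section*{Notation}
Call a map of spectra, or of cyclonic spectra, \emph{good} if its cofiber is
$(-2)$-truncated. For example, Theorem \ref{thm:BMS} shows that $\varphi$ and
$\sigma^d\colon T\to\Sigma^{-2d}T$, for $d\ge0$, are good maps of underlying
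spectra. Truncated spectra are closed under limits and extensions, which gives
two rules.
\begin{enumerate}
\item[(a)] If $g$ is good, then $f$ is good if and only if $gf$ is good. (Use the
exact triangle $\cof f\to\cof gf\to\cof g$.)

\item[(b)] If an equivariant map is good on underlying spectra, then it is good
on all homotopy fixed points.
\end{enumerate}

\section{The Borel completion}
\label{sec:borel}

In this section we compare $T$ with $T^h$, use the comparison to lift $\sigma$,
and show that the lifts are good.

\begin{lemma}
\label{lem:borel}
The map $T\to T^h$ is good.
\end{lemma}
\begin{proof}
We show by induction on $k$ that $T^{C_{p^k}}\to T^{hC_{p^k}}$ is good. For $k=0$
it is an equivalence. For $k\ge1$, the square \eqref{eq:square} and the
cyclotomic structure show that it has the same cofiber as the composite
\[
  T^{C_{p^{k-1}}}\longrightarrow T^{hC_{p^{k-1}}}
  \overset{\varphi}{\longrightarrow}(T^{tC_p})^{hC_{p^{k-1}}}.
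\]
The first map is good by induction and the second by (b), so (a) applies.
\end{proof}

\begin{lemma}
\label{lem:lift}
For each $n\ge0$ there is a map of cyclonic spectra
$s_n\colon\Sigma^{\lambda^n}T\to T$ whose underlying map is multiplication by
$\sigma$.
\end{lemma}
\begin{proof}
The underlying homotopy of $\Sigma^{-\lambda^n}T$ is even and $B\T$ has only even
cells, so there is no obstruction to lifting $\sigma$ to
$\pi_0(\Sigma^{-\lambda^n}T)^{h\T}$. Multiplication by a lift is a Borel map
$\Sigma^{\lambda^n}T\to T$, that is, a cyclonic map $\Sigma^{\lambda^n}T\to T^h$.
Its source is connective, so it factors through $T$ by Lemma \ref{lem:borel}.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $\alpha$ be a complex representation of $\T$ of dimension $d$, and let
$s\colon\Sigma^\alpha T\to T$ be a map whose underlying map is multiplication by
$\sigma^d$. Then $\Sigma^{-\alpha}\cof s$ is $(-2)$-truncated.
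\end{proposition}
\begin{proof}
We must show that the top map is good in the commutative square
\[\xymatrix@C=4em{
  T \ar[r]^-{\Sigma^{-\alpha}s} \ar[d] & \Sigma^{-\alpha}T \ar[d]\\
  T^h \ar[r] & (\Sigma^{-\alpha}T)^h.
}\]
The left map is good by Lemma \ref{lem:borel}. The right map is
$\Sigma^{-\alpha}$ of the left one, so it is good by Remark \ref{rmk:spheres}.
The bottom map is good by (b). Now apply (a) twice.
\end{proof}

\section{Slices of THH}
\label{sec:slices}

We identify the slice covers in \S\ref{sub:covers} and the slices in
\S\ref{sub:layers}. Fix any maps $s_n$ as in Lemma \ref{lem:lift}; one may take
multiplication by the classes called $\sigma u_{\lambda^n}^{-1}$ in
\cite{Sulyma}. Their suspensions $\Sigma^{[n]_\lambda}s_n$ form a tower
\begin{equation}
\label{eq:tower}
  \dotsb\longrightarrow\Sigma^{[3]_\lambda}T\longrightarrow
  \Sigma^{[2]_\lambda}T\longrightarrow\Sigma^{[1]_\lambda}T\longrightarrow T.
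\end{equation}

\subsection{The slice covers}
\label{sub:covers}

\begin{theorem}
\label{thm:covers}
The map $s\colon\Sigma^{[n]_\lambda}T\to T$ of \eqref{eq:tower} exhibits its
source as both $\reg_{2n-1}T$ and $\reg_{2n}T$. This holds in cyclonic spectra,
and also after restriction to any $C_{p^k}$.
\end{theorem}
\begin{proof}
The argument is the same in both settings. Let $H$ have order $h$. The set
$\{0,\dotsc,n-1\}$ contains $c=\lceil n/h\rceil$ multiples of $h$, so
$(S^{[n]_\lambda})^{\Phi H}=S^{2c}$. From $(c-1)h\le n-1$ and $n\le ch$ we get
\begin{equation}
\label{eq:sandwich}
  2c-1\le\left\lceil\frac{2n-1}h\right\rceil
  \le\left\lceil\frac{2n}h\right\rceil\le2c.
\end{equation}
Now apply Theorem \ref{thm:HY}. Since $T$ is connective, the last inequality
gives $\Sigma^{[n]_\lambda}T\ge2n$. The first inequality shows that
$\Sigma^{-[n]_\lambda}Y$ is $(-1)$-connective whenever $Y\ge2n-1$. For such $Y$,
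the space
\[
  \Map(Y,\cof s)\simeq
  \Map(\Sigma^{-[n]_\lambda}Y,\Sigma^{-[n]_\lambda}\cof s)
\]
is contractible by Proposition \ref{prop:key}. Hence $\Map(Y,s)$ is an
equivalence, and $s$ has both universal properties.
\end{proof}

\subsection{The slices}
\label{sub:layers}
By Theorem \ref{thm:covers}, \eqref{eq:tower} is the tower of slice covers, and
$\reg^{2n}_{2n}T\simeq\Sigma^{[n]_\lambda}\cof s_n$. Since
$[n]_\lambda=\{n\}_\lambda+2-\lambda^n$, the next result completes the proof of
Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:slices}
The map $s_n$ fits into exact triangles
\[
  \Sigma^{\lambda^n}T\overset{s_n}{\longrightarrow}T
  \longrightarrow\m W/[pn]_A,
  \qquad
  \Sigma^2T\overset{s_n}{\longrightarrow}\Sigma^{2-\lambda^n}T
  \longrightarrow\tr_{C_n}\m W.
\]
\end{theorem}
\begin{proof}
Put $M=\cof s_n$ and $N=\Sigma^{2-\lambda^n}M$. Then $M$ is connective, and $N$
is $0$-truncated by Proposition \ref{prop:key}. By Remark \ref{rmk:spheres} with
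$\alpha=2-\lambda^n$, it follows that $N$ is connective and $M$ is $0$-truncated.
So both are Mackey functors. Moreover $M$ is a quotient of $\mpi_0T=\m W$,
because $\Sigma^{\lambda^n}T$ is connective.

On a subgroup which acts trivially on $\lambda^n$, the source of $s_n$ is
$2$-connective, so $\m W=M=N$ there. This settles the case $n=0$. Let $n\ge1$,
$v=v_p(n)$ and $C=C_{p^v}$; then $\m W=M=N$ on subgroups of $C$.

Suppose that $G>C$. The group $G/C$ rotates the unit circle of $\lambda^n$
freely. Cutting the plane into sectors, we obtain $S^{\lambda^n}$ from $S^0$ by
attaching one cell $G/C\times D^1$ and one cell $G/C\times D^2$. The boundary of
the latter is $1-\gamma$ for a generator $\gamma$ of $G/C$, and this induces zero
as the Weyl actions are trivial. Thus $\pi^G_{-*}\Sigma^{-\lambda^n}M$ and
$\pi^G_*\Sigma^{\lambda^n}N$ are computed by the complexes
\[
  M(G)\xrightarrow{\ \res\ }M(C)\xrightarrow{\ 0\ }M(C),
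  \qquad
  N(G)\xleftarrow{\ \tr\ }N(C)\xleftarrow{\ 0\ }N(C),
\]
in degrees $0,1,2$. But $\Sigma^{-\lambda^n}M=\Sigma^{-2}N$ and
$\Sigma^{\lambda^n}N=\Sigma^2M$, so both complexes are exact in degrees $0$ and
$1$. In other words,
\[
  \res^G_C\colon M(G)\to M(C)=\m W(C)
  \qquad\text{and}\qquad
  \tr^G_C\colon\m W(C)=N(C)\to N(G)
\]
are bijections.

By the first bijection, $\m W(G)\to M(G)$ has the same kernel as the restriction
$\m W(G)\to\m W(C)$. By \eqref{eq:witt}, that kernel is generated by
$[p^{v+1}]_A=[pn]_A$, and this element vanishes in $\m W(H)$ for $H\le C$. Hence
$M=\m W/[pn]_A$.

By the second bijection, we can extend the identification $N=\m W$ on subgroups
of $C$ to maps $N(G)\to\m W(G)$, by sending $\tr^G_Cx$ to $\tr^G_Cx$. These maps
commute with transfers by construction, and hence with restrictions by
\eqref{eq:mackey}. They are injective because the Verschiebung is, and their
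image is $\tr_{C_n}\m W$ by definition.
\end{proof}

\section{Further questions}
\label{sec:questions}

Sulyma asks whether his theorem extends to other dimension functions
\cite[Question 6.5]{Sulyma}. The regular slice filtration entered our argument
only through \eqref{eq:sandwich}, so any non-negative, non-increasing function
will do.

\begin{proposition}
Let $\nu_0\ge\nu_1\ge\dotsb\ge0$ be integers, and call $X$
\emph{$\nu$-connective} if $X^{\Phi C_{p^k}}$ is $\nu_k$-connective for all $k$.
Let $\alpha$ be a sum of characters $\lambda^i$, $i\ge0$, with
$\dim_\C\alpha^{C_{p^k}}=\lceil\nu_k/2\rceil$ for all $k$. Then the
$\nu$-connective cover of $T$ is $\Sigma^\alpha T$.
\end{proposition}
\begin{proof}
Compose suspensions of the $s_i$ to get $s\colon\Sigma^\alpha T\to T$, and repeat
the proof of Theorem \ref{thm:covers}, replacing \eqref{eq:sandwich} by
$2c-1\le\nu_k\le2c$ with $c=\lceil\nu_k/2\rceil$.
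\end{proof}

Such an $\alpha$ always exists: the sequence $\lceil\nu_k/2\rceil$ is
non-increasing and eventually constant, so it is realized by a sum of copies of
$\lambda^0$ and the $\lambda^{p^k}$.

\begin{example}
A spectrum $X$ is $m$-connective for the classical slice filtration of \cite{HHR}
exactly when $\Sigma X\ge m+1$ \cite[\S3]{Ullman}. By Theorem \ref{thm:HY}, this
is $\nu$-connectivity for $\nu_k=\lfloor m/p^k\rfloor$. When $m=2n\ge0$ we have
$\lceil\nu_k/2\rceil=\lfloor2n/p^k\rfloor-\lfloor n/p^k\rfloor$. The classical
slice $2n$-connective cover of $T$ is therefore
\[ \Sigma^{\{2n\}_\lambda-\{n\}_\lambda}T, \]
as predicted in \cite[Question 6.5]{Sulyma}.
\end{example}

\begin{remark}
Sulyma also asks which spectra $X$, equivariant for a finite cyclic group, have
$\reg_{2n-1}X\simeq\reg_{2n}X\simeq\Sigma^{[n]_\lambda}X$ for all $n\ge0$
\cite[Question 6.1]{Sulyma}. The proofs of Proposition \ref{prop:key} and Theorem
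\ref{thm:covers} give a sufficient condition: $X$ is connective with even
underlying homotopy, $X\to X^h$ is good, and there are maps
$\Sigma^{[n]_\lambda}X\to X$ which are $2n$-connective covers on underlying
spectra. We leave open the problem of finding a condition which is also
necessary.
\end{remark}

\end{document}
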